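\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hm}{\widehat{\mu}}
\newcommand{\std}{\mathrm{std}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cont}{Cont}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{cor}{Corollary}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{lemmasec}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title{A Borsuk--Ulam proof of Tervil's theorem on translated points\\ of prequantization spaces over monotone toric manifolds}
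\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed monotone symplectic toric manifold other than a projective space, and let $V$ be its primitive prequantization space. Tervil proved that every contactomorphism of $V$ which is contact isotopic to the identity has at least $N_M$ translated points, where $N_M$ is the minimal Chern number of $M$. We give a short, self-contained proof. It uses the classical action functional on trigonometric polynomials, a penalty in place of the momentum map constraint, and the Borsuk--Ulam theorem for one circle action. No generating functions or equivariant cohomology computations are needed.
\end{abstract}

\section{Introduction and result}

\subsection{The main result}

Arnold \cite{Arn65} conjectured that a Hamiltonian diffeomorphism of a closed symplectic manifold has at least as many fixed points as a function must have critical points. For toric manifolds with integral symplectic class, Givental \cite{Giv95} found a lower bound which requires no non-degeneracy. In the monotone case his bound is the minimal Chern number. Our subject is the contact counterpart of this bound, due to Tervil \cite{Ter18}.

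Let $(V,\xi=\ker\alpha)$ be a closed contact manifold with Reeb flow $\phi_\alpha^s$, and let $\Cont_0(V,\xi)$ be the identity component of its contactomorphism group. A point $q$ is an \textbf{$\alpha$-translated point} of $\phi\in\Cont_0(V,\xi)$ if
\begin{equation}\label{eq:tp}
(\phi^*\alpha)_q=\alpha_q\qquad\text{and}\qquad \phi_\alpha^s(\phi(q))=q\quad\text{for some }s\in\R.
\end{equation}
This notion is due to Sandon, who proposed in \cite{San13} that Arnold's bound should hold for such points.

A closed connected symplectic manifold $(M,\omega)$ is \textbf{monotone} if $[\omega]$ is a positive multiple of $c_1$, and $\omega$ is \textbf{primitive} if $[\omega]$ maps $H_2(M;\Z)$ onto $\Z$. The \textbf{minimal Chern number} $N_M$ is defined by $c_1(H_2(M;\Z))=N_M\Z$ and $N_M>0$. A \textbf{prequantization space} with Euler class $-[\omega]$ is a principal $\R/\Z$-bundle $V\to M$ with a connection form $\alpha$ such that $\dd\alpha$ is the pull-back of $\omega$. Its Reeb flow is the bundle action. The number $s$ in \eqref{eq:tp} is then unique modulo $1$, and we call its class the \textbf{shift} of $q$. (Our sign is opposite to that of \cite{Ter18}.)

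\begin{example}
Over $\C P^{n-1}$ with the Fubini--Study form, $V$ is the standard sphere $S^{2n-1}$. Cant \cite{Can22} constructed contactomorphisms of the sphere without translated points, so this case has to be excluded. Over the monotone $\C P^1\times\C P^1$ we have $V\cong S^2\times S^3$ and $N_M=2$.
\end{example}

\begin{theorem}[Tervil {\cite[Theorem 1.1.1]{Ter18}}]\label{thm}
Suppose that $(M,\omega,\T)$ is a closed monotone symplectic toric manifold, that $\omega$ is primitive, and that $M$ is not a standard complex projective space. Let $(V,\xi=\ker\alpha)$ be its prequantization space with Euler class $-[\omega]$. Then each $\phi\in\Cont_0(V,\xi)$ has at least $N_M$ $\alpha$-translated points. More precisely, either there are infinitely many of them, or they have at least $N_M$ distinct shifts.
\end{theorem}

Generating functions have given multiplicity results on real projective spaces \cite{San13} and lens spaces \cite{GKPS17,All22}. Floer theory gives existence results in other settings, such as those of \cite{AM13}, certain non-primitive prequantization spaces \cite{BKK23}, and certain finite quotients of fillable manifolds \cite{CKZ26}.

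The only earlier proof of Theorem \ref{thm} that we know is Tervil's. It forms a direct limit of torus-equivariant cohomology groups of sublevel sets of generating families, and equips the limit with a Novikov action. It then compares the limit with Givental's computation in \cite{Giv95} through a Gysin sequence, and concludes by commutative algebra. The proof below uses none of these steps, and no lemma from \cite{Ter18} or \cite{Giv95}. Besides elementary analysis and reduction, it needs Delzant's description of $M$ and the Euler class of a sum of line bundles over a projective space.

The count of shifts is also implicit in Tervil's argument. It has the following consequence, for which \cite[Corollary 1.1.1]{Ter18} records one translated point.

\begin{cor}
For $V$ as above and $k\geq1$, every $\phi\in\Cont_0(V/\Z_k)$ has at least $N_M$ translated points for the contact form induced by $\alpha$.
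\end{cor}

\begin{proof}
Lift a contact isotopy ending at $\phi$ to $V$. Its endpoint $\widetilde\phi$ commutes with $\Z_k$. The translated points of $\widetilde\phi$ project to translated points of $\phi$, and points with the same projection have the same shift. Now apply Theorem \ref{thm} to $\widetilde\phi$.
\end{proof}

\subsection{Overview of the paper and proof of the theorem}

\subsubsection*{The functions and their sublevel sets}

In section \ref{sec:constr} we write the symplectization of $V$ as $(\mu^{-1}(0)\setminus\{0\})/\K_0$, where $\mu$ is the momentum map of a torus $\K_0$ acting on $\C^n$. We lift $\phi$ to the time-one map of a $\K_0$-invariant Hamiltonian $H_t$ on $\C^n$ which is homogeneous of degree $2$, and we fix an integer $c\geq1$ with
\begin{equation}\label{eq:c}
|H_t(z)|\leq\pi c\,|z|^2 .
\end{equation}
The Reeb flow is induced by a linear flow $\exp(sb)$. The hypothesis $M\neq\C P^{n-1}$ is used once, to find a circle in $\K_0$ which fixes only the origin of $\C^n$.

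Let $S_N$ be the $L^2$-unit sphere in the space of loops in $\C^n$ with Fourier modes in $[-N,nN]$. For $\kappa>0$ and $s\geq0$ we consider on $S_N$ the function
$$
F_s(x)=\A_{sb}(x)+e^{\kappa s}\,|\hm(x)|^2 ,\qquad\text{and we put}\qquad X_s=\{x\in S_N : F_s(x)\leq0\}.
$$
Here $\A_{sb}$ is the action functional of an isotopy ending at a lift of $\phi_\alpha^s\circ\phi$, and $\hm(x)$ is the mean of $\mu$ along $x$. We measure $X_s$ by a Borsuk--Ulam index $\gamma$ for the circle action, defined in section \ref{sec:index}.

\subsubsection*{The three estimates}

When $\kappa$ is large, $F_s(x)$ increases with $s$ unless $\hm(x)$ is very small. So the index of $X_s$ can only go up at almost critical points which almost satisfy the constraint $\mu=0$. These are close to translated points, and we obtain the following in section \ref{sec:cross}.

\begin{prop}\label{p:cross}
Suppose that $\phi$ has finitely many $\alpha$-translated points, with $r\geq0$ distinct shifts. For every integer $T\geq1$ there is $\kappa>0$ such that, for all sufficiently large $N$,
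$$\gamma(X_T)\leq\gamma(X_0)+(T+2)\,r .$$
\end{prop}

The other two estimates hold for every $\kappa$. They are proved in section \ref{sec:mono} by writing down equivariant maps, and monotonicity is needed only for the last one.

\begin{prop}\label{p:upper}
We have $\gamma(X_0)\leq n(N+c+1)$.
\end{prop}

\begin{prop}\label{p:lower}
If $T$ is an integer with $0\leq N_MT-nc\leq N$, then $\gamma(X_T)\geq n(N-c)+N_MT+1$.
\end{prop}

\subsubsection*{Proof of the main theorem}

\begin{proof}
Assume that $\phi$ has finitely many $\alpha$-translated points, with $r$ distinct shifts. Fix an integer $T\geq nc$, take $\kappa$ from Proposition \ref{p:cross}, and take $N$ large. The three propositions give
$$
N_MT\leq(T+2)\,r+n(2c+1).
$$
The numbers $n$, $c$ and $r$ do not depend on $T$. Dividing by $T$ and letting $T\to\infty$, we get $r\geq N_M$.
\end{proof}

\noindent\textbf{Discussion.} The model of $V$ and the lift of $\phi$ are those of \cite{Ter18}, which builds on \cite{Giv95,BZ15}. The overall scheme goes back to the work of Fortune and Weinstein on $\C P^{n-1}$ \cite{FW85,For85}; see also the account in \cite{Lu06}. That scheme consists of the action functional on an $L^2$-sphere, a circle index, and a count of critical values in a long interval. The index is a variant of Benci's \cite{Ben81}. Trigonometric polynomials are a familiar model for toric loop spaces, see for instance \cite{Vla02}.

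Borman and Zapolsky \cite{BZ15} used the fact that, in the monotone case, the level set of the reduction contains a Clifford torus. The same fact underlies Proposition \ref{p:lower}. Varying the weight of a penalty in order to control its size at critical points is akin to Struwe's monotonicity trick \cite{Str90}. What we add is the observation that one circle and a fast-growing penalty suffice, together with the explicit sphere of section \ref{sec:mono}.

\section{Preliminaries}

Let $\langle\cdot,\cdot\rangle$ be the real Euclidean product on $\C^n$. Let $\Lp=L^2(\R/\Z,\C^n)$, with norm $\|\cdot\|$. We write $x_j$ for the components of $x\in\Lp$, and $x_j(t)=\sum_k x_{j,k}e^{2\pi ikt}$ for their Fourier series. The distance to the empty set is $+\infty$.

\subsection{The index of a circle action}\label{sec:index}

Fix non-zero integers $w_1,\dots,w_n$ and put $W=|w_1\cdots w_n|$. The unit circle acts isometrically on $\Lp$ by $\zeta\cdot x=(\zeta^{w_1}x_1,\dots,\zeta^{w_n}x_n)$. For an invariant set $X\subset\Lp$, the \textbf{index} $\gamma(X)\in\{0,1,\dots,\infty\}$ is the least $d$ for which there is a continuous map
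$$
f:X\to\C^d\setminus\{0\}\qquad\text{with}\qquad f(\zeta\cdot x)=\zeta^Wf(x).
$$
In particular $\gamma(\emptyset)=0$. To adjust weights we use, for $e\in\Z$, the continuous map $u\mapsto u^{[e]}$ of $\C$ given by $u^{[e]}=|u|(u/|u|)^e$ and $0^{[e]}=0$.

\begin{lemma}\label{l:index}
\begin{enumerate}
\item[(a)] If there is a continuous equivariant map $X\to X'$, then $\gamma(X)\leq\gamma(X')$.
\item[(b)] If $X$ is the union of relatively open invariant sets $X'$ and $X''$, then $\gamma(X)\leq\gamma(X')+\gamma(X'')$.
\item[(c)] If $\psi:\C^{d+1}\setminus\{0\}\to X$ is continuous and $\psi(\zeta u)=\zeta\cdot\psi(u)$ for $|\zeta|=1$, then $\gamma(X)\geq d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by composition. For (b), take maps $f'$ and $f''$ of unit length on $X'$ and $X''$. Multiply them by $\min(1,\dist(\cdot,X\setminus X'))$ and $\min(1,\dist(\cdot,X\setminus X''))$ respectively, and extend by zero. The resulting pair does not vanish on $X$.

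For (c), suppose that $\gamma(X)\leq d$, and take $f:X\to\C^d\setminus\{0\}$ as in the definition. The restriction of $f\circ\psi$ to $S^{2d+1}$ is a nowhere vanishing section of $\mathcal O(W)^{\oplus d}\to\C P^d$. But this bundle has Euler number $W^d\neq0$.
\end{proof}

\subsection{Deformation of sublevel sets}\label{sec:def}

Let $S$ be the unit sphere of a finite-dimensional invariant subspace of $\Lp$. Let $F:[s_0,s_1]\times S\to\R$ be an invariant $C^1$ function whose gradient $\nabla F_s$ along $S$ is Lipschitz in $(s,x)$. Assume that $\partial_sF\geq-B$ for some $B>0$, and put $X_s=\{F_s\leq0\}$. For $\eta>0$, we call $(s,x)$ \textbf{$\eta$-singular} if
$$
F_s(x)=0,\qquad\|\nabla F_s(x)\|\leq\eta,\qquad\partial_sF_s(x)\leq0 .
$$

\begin{lemma}\label{l:def}
Let $U\subset\Lp$ be open and invariant. Suppose that for each $\eta$-singular point $(s,x)$, the set $U$ contains the closed ball of radius $2B(s_1-s_0)/\eta$ about $x$. Then
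$$\gamma(X_{s_1})\leq\gamma(X_{s_0})+\gamma(U).$$
In particular, $\gamma(X_{s_1})\leq\gamma(X_{s_0})$ if there are no $\eta$-singular points.
\end{lemma}

\begin{proof}
The time-dependent vector field
$$
v_s=\frac{2B}{\eta}\,\frac{\nabla F_s}{\max(\eta,\|\nabla F_s\|)}
$$
on $S$ is Lipschitz and equivariant, and has length at most $2B/\eta$. For $x\in X_{s_1}$, let $x^s$, $s\in[s_0,s_1]$, be its integral curve with $x^{s_1}=x$. Let $X'$ be the set of those $x\in X_{s_1}$ for which $(s,x^s)$ is never $\eta$-singular. The $\eta$-singular points form a compact invariant set, so $X'$ is invariant and open in $X_{s_1}$. The bound on the speed gives $X_{s_1}=X'\cup(X_{s_1}\cap U)$.

Let $x\in X'$ and $a(s)=F_s(x^s)$. Then $a'=\partial_sF_s+\dd F_s(v_s)$ and $\dd F_s(v_s)\geq0$. At a zero of $a$, either $\partial_sF_s>0$, or $\|\nabla F_s\|>\eta$ and hence $\dd F_s(v_s)>2B$. In both cases $a'>0$. So if $a(s_0)$ were positive, $a$ could have no first zero, contradicting $a(s_1)\leq0$. Thus $x\mapsto x^{s_0}$ maps $X'$ equivariantly into $X_{s_0}$. Now apply Lemma \ref{l:index}(a),(b).
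\end{proof}

\section{The constructions}\label{sec:constr}

\subsection{The prequantization space}

Give $\C^n$ the forms $\alpha_\std=\frac12\langle iz,\dd z\rangle$ and $\omega_\std=\dd\alpha_\std$. We define Hamiltonian vector fields by $\iota_{X_H}\omega_\std=-\dd H$, so that $X_H=i\nabla H$. For $\theta\in\R^n$ and $z\in\C^n$, put
$$
\theta z=(\theta_jz_j)_j,\qquad\exp(\theta)z=(e^{2\pi i\theta_j}z_j)_j,\qquad P(z)=(\pi|z_j|^2)_j,\qquad P_\theta=\theta\cdot P .
$$
Then $\nabla P_\theta=2\pi\theta z$, the flow of $P_\theta$ is $\exp(t\theta)$, and $\alpha_\std(X_{P_\theta})=P_\theta$.

We use the following standard description of a closed connected symplectic toric manifold (\cite{Del88}, \cite[Chapter VII]{Aud04}). There are a subtorus $\K\subset\R^n/\Z^n$, with Lie algebra $\liek$ and lattice $\liek_\Z=\liek\cap\Z^n$, and a form $p\in\liek^*$, such that $\K$ acts freely on the compact manifold
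$$
Y=\{z\in\C^n : P_\theta(z)=p(\theta)\text{ for all }\theta\in\liek\},
$$
and $(M,\omega)$ is the symplectic quotient $Y/\K$. The manifold $M$ is simply connected. There is an isomorphism $H_2(M;\Z)\cong\liek_\Z$ under which $[\omega]=p$ and $c_1(m)=m_1+\dots+m_n$.

As $\omega$ is primitive, we can fix $b\in\liek_\Z$ with $p(b)=1$. Put $\liek_0=\ker p$ and $\K_0=\exp(\liek_0)$. Then $\K_0$ is a subtorus, and $p$ identifies $\K/\K_0$ with $\R/\Z$. Monotonicity means that $c_1=N_M\,p$, that is,
\begin{equation}\label{eq:mono}
(1,\dots,1)\perp\liek_0\qquad\text{and}\qquad b_1+\dots+b_n=N_M .
\end{equation}

The form $\alpha_\std|_Y$ descends to a connection form on the $\R/\Z$-bundle $Y/\K_0\to M$, with curvature $\omega$. Over a simply connected base, the curvature determines a circle bundle with connection up to isomorphism. So we may take $V=Y/\K_0$ with this form as $\alpha$. The element $\exp(\theta)\in\K$ acts on $V$ as $\phi_\alpha^{p(\theta)}$.

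Let $\mu(z)$ be the orthogonal projection of $P(z)$ to $\liek_0$, and put $C=\mu^{-1}(0)\setminus\{0\}$.

\begin{lemma}\label{l:circle}
We have $C=\R_{>0}\,Y$, so $\K$ acts freely on $C$. Moreover, there is $w\in\liek_0\cap\Z^n$ with no zero coordinate.
\end{lemma}

\begin{proof}
Clearly $\R_{>0}Y\subset C$. If $z\in C$, there is $a\in\R$ with $P_\theta(z)=a\,p(\theta)$ for all $\theta\in\liek$. Suppose that $a\leq0$, and take $y\in Y$. For every $\tau>0$, the vector $(1-\tau a)P(y)+\tau P(z)$ has non-negative entries and restricts to $p$ on $\liek$. It therefore lies in $P(Y)$, which contradicts the compactness of $Y$. So $a>0$ and $z\in\sqrt a\,Y$.

If $\liek_0=0$, then $Y=\{\pi\sum b_j|z_j|^2=1\}$. Compactness forces all $b_j>0$, and freeness then forces all $b_j=1$. This is the excluded case of projective space. So $\K_0$ is non-trivial. If the $j$-th coordinate vanished on $\liek_0$, the $j$-th basis vector of $\C^n$ would lie in $C$ and be fixed by $\K_0$, contradicting freeness. Hence the rational subspace $\liek_0$ lies in no coordinate hyperplane, and it has an integer point outside their union.
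\end{proof}

From now on, $\gamma$ is the index of section \ref{sec:index} for these weights $w$. The circle acts through $\K_0$.

\subsection{Lifting contact isotopies}

Writing points of $C$ as $\tau y$, with $\tau>0$ and $y\in Y$, we identify $C/\K_0$ with $V\times\R_{>0}$. The form $\alpha_\std|_C$ descends to $\tau^2\alpha$, so this quotient is the symplectization of $V$.

Let $\phi_t$, $t\in[0,1]$, be a contact isotopy from the identity to $\phi$. Let $h_t$ be its contact Hamiltonian, and write $\phi_t^*\alpha=e^{2\beta_t}\alpha$. Define $H_t(\tau y)=\tau^2h_t([y])$ on $C$. Extend $H_t$ smoothly from the closed submanifold $C\cap S^{2n-1}$ to $S^{2n-1}$, average over $\K_0$, and extend to $\C^n$ homogeneously of degree $2$.

The Hessian of $H_t$ is bounded on $\C^n\setminus\{0\}$. Hence $H_t$ is $C^1$, and $\nabla H_t$ is globally Lipschitz, uniformly in $t$, with $\nabla H_t(0)=0$. We fix $c$ as in \eqref{eq:c}. The flow $\Phi^t$ of $H_t$ commutes with $\K_0$ and with positive dilations. It preserves $\mu$ because $H_t$ is $\K_0$-invariant. On $C/\K_0$ it induces the Hamiltonian flow of $\tau^2h_t$, which is
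\begin{equation}\label{eq:lift}
(q,\tau)\mapsto(\phi_t(q),e^{-\beta_t(q)}\tau).
\end{equation}

Call $(\theta,z)\in\liek\times C$ a \textbf{solution} if $\exp(\theta)\Phi^1(z)=z$. Let $\Sigma\subset\R$ be the preimage of the set of shifts of translated points of $\phi$.

\begin{lemma}\label{l:sol}
If $(\theta,z)$ is a solution, then $z$ lies over an $\alpha$-translated point of $\phi$, and $p(\theta)\in\Sigma$.
\end{lemma}

\begin{proof}
Let $(q,\tau)$ be the image of $z$ in $C/\K_0$. By \eqref{eq:lift}, $\phi_\alpha^{p(\theta)}(\phi(q))=q$ and $\beta_1(q)=0$.
\end{proof}

\subsection{The penalized action functionals}

For a smooth loop $x$ in $\C^n$ and $\theta\in\liek$, consider the path $y(t)=\exp(-t\theta)x(t)$, $t\in[0,1]$. Put
$$
\A_\theta(x)=\pi\sum_{j,k}k\,|x_{j,k}|^2-\int_0^1\big(P_\theta(x)+H_t(y)\big)\,\dd t,\qquad\hm(x)=\int_0^1\mu(x)\,\dd t\in\liek_0 .
$$
The first term of $\A_\theta$ is $\int x^*\alpha_\std$. The $L^2$-gradient of $\A_\theta$ is
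\begin{equation}\label{eq:D}
D_\theta x=-i\dot x-2\pi\theta x-\exp(t\theta)\nabla H_t(y)=-i\exp(t\theta)\big(\dot y-i\nabla H_t(y)\big).
\end{equation}
Since $H_t$ is $\K_0$-invariant, the term $\exp(t\theta)\nabla H_t(y)$ depends on $\theta$ only through $s=p(\theta)$. We denote it by $G_s(x)$. The map $G:\R\times\Lp\to\Lp$ is continuous, and $\|G_s(x)\|\leq\mathrm{const}\cdot\|x\|$. For $\theta=sb$ we have
$$
\partial_s\A_{sb}(x)=\int_0^1\big(-P_b(x)+2\pi t\,\langle\nabla H_t(y),iby\rangle\big)\,\dd t .
$$
So there is a constant $B>0$, depending only on $H$ and $b$, such that $|\partial_s\A_{sb}(x)|\leq B$ whenever $\|x\|=1$.

Let $E_N\subset\Lp$ be the space of loops with $x_{j,k}=0$ unless $-N\leq k\leq nN$. Let $\Pi_N$ be the orthogonal projection onto $E_N$, and let $S_N$ be the unit sphere of $E_N$. For $\kappa>0$ and $s\geq0$ we define, as announced,
$$
F_s(x)=\A_{sb}(x)+e^{\kappa s}|\hm(x)|^2,\qquad X_s=\{x\in S_N : F_s(x)\leq0\}.
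$$
On $[0,T]\times S_N$, the function $F$ is $\K_0$-invariant and $C^1$, with Lipschitz gradient. It satisfies
\begin{equation}\label{eq:ds}
\partial_sF_s(x)\geq-B+\kappa e^{\kappa s}|\hm(x)|^2\geq-B .
\end{equation}
Thus section \ref{sec:def} applies, with a constant $B$ independent of $\kappa$ and $N$.

The $L^2$-gradient of $|\hm|^2$ is $4\pi\hm(x)x$. Hence the gradient of $F_s$ on $E_N$ is $\Pi_ND_\theta x$, where
\begin{equation}\label{eq:theta}
\theta=sb-2e^{\kappa s}\hm(x),\qquad\text{so that}\qquad p(\theta)=s .
\end{equation}
The two terms of $F_s$ are homogeneous of degrees $2$ and $4$. By Euler's identity, the radial derivative of $F_s$ at $x\in S_N$ is $2F_s(x)+2e^{\kappa s}|\hm(x)|^2$. Therefore the gradient along the sphere satisfies
\begin{equation}\label{eq:grad}
\nabla F_s(x)=\Pi_ND_\theta x-2e^{\kappa s}|\hm(x)|^2\,x\qquad\text{whenever }F_s(x)=0 .
\end{equation}

\section{Crossing the spectrum}\label{sec:cross}

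Here we prove Proposition \ref{p:cross}. Let $Z\subset\Lp$ be the set of loops of norm $1$ of the form $\exp(t\theta)\Phi^t(z)$, where $(\theta,z)$ is a solution. We first show that approximate solutions are close to $Z$, uniformly in $\theta$.

\begin{lemmasec}\label{l:compact}
For every $\epsilon>0$ there is $\eta=\eta(\epsilon)\in(0,1]$ with the following property. If $\theta\in\liek$ and $x$ is a smooth loop with $\|x\|=1$, $\|D_\theta x\|\leq2\eta$ and $|\hm(x)|\leq\eta$, then
$$\dist(x,Z)<\epsilon\qquad\text{and}\qquad\dist(p(\theta),\Sigma)<\epsilon .$$
\end{lemmasec}

\begin{proof}
Let $(\theta^\nu,x^\nu)$ be any sequence with $\|x^\nu\|=1$, $\|D_{\theta^\nu}x^\nu\|\to0$ and $\hm(x^\nu)\to0$. It suffices to show that both distances tend to zero along a subsequence.

Put $y^\nu(t)=\exp(-t\theta^\nu)x^\nu(t)$. By \eqref{eq:D}, $\dot y^\nu-i\nabla H_t(y^\nu)\to0$ in $L^2$. So $y^\nu$ and $\dot y^\nu$ are bounded in $L^2$, and by Arzel\`a--Ascoli a subsequence of $y^\nu$ converges uniformly on $[0,1]$ to a path $y$. Passing to the limit in the integrated equation gives $y(t)=\Phi^t(z)$ with $z=y(0)$. We have $z\neq0$ since $\|y\|=1$. Also $\mu(z)=\int_0^1\mu(y)\,\dd t=\lim\hm(x^\nu)=0$. Thus $z\in C$.

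Since $\liek/\liek_\Z$ is compact, after passing to a further subsequence we can find $m^\nu\in\liek_\Z$ such that $\theta^\nu-m^\nu$ converges to some $\theta$. From $\exp(\theta^\nu)y^\nu(1)=y^\nu(0)$ we see that each $(\theta+m^\nu,z)$ is a solution. Hence $\exp(t(\theta+m^\nu))y\in Z$, and $p(\theta+m^\nu)\in\Sigma$ by Lemma \ref{l:sol}. The distances of these from $x^\nu$ and $p(\theta^\nu)$ tend to zero.
\end{proof}

\begin{lemmasec}\label{l:nbhd}
If $\phi$ has finitely many $\alpha$-translated points, there is $\delta>0$ such that the set $U=\{x\in\Lp : \dist(x,Z)<2\delta\}$ satisfies $\gamma(U)\leq1$.
\end{lemmasec}

\begin{proof}
The abelian group $\Gamma=\K_0\times\liek_\Z$ acts isometrically on $Z$ by $(g,m)x=g\exp(tm)x$. Given the translated point, a solution $(\theta,z)$ over it has $z$ determined up to $\K_0$ and dilations. It has $\theta$ determined modulo $\liek_\Z$, since $\K$ acts freely on $C$. So $Z$ consists of finitely many $\Gamma$-orbits.

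We claim that the distances between distinct $\K_0$-orbits in $Z$ have a positive lower bound. Otherwise, translating by $\Gamma$ and passing to a subsequence, we find $x,x'\in Z$ and $x^\nu=g^\nu\exp(tm^\nu)x'\notin\K_0x$ with $x^\nu\to x$. For each $j$ with $x'_j\neq0$, the integers $m_j^\nu$ are bounded. Indeed, $\int x^\nu_j\,\overline{x_j}$ tends to $\|x_j\|^2=\|x'_j\|^2>0$, whereas by the Riemann--Lebesgue lemma it would tend to $0$ along a subsequence with $|m^\nu_j|\to\infty$. So the loops $\exp(tm^\nu)x'$ take finitely many values. A subsequence of $x^\nu$ then lies in a single compact $\K_0$-orbit, which must contain $x$. This contradiction proves the claim.

Choose $\delta$ with $2\delta<1/\sqrt n$, so small that $U$ is the disjoint union of the open $2\delta$-neighbourhoods of the $\K_0$-orbits in $Z$. It suffices to define the required map on each of them. Given an orbit $\K_0x$, choose $j$ with $\|x_j\|\geq1/\sqrt n$, and put $f(u)=\int_0^1u_j\,\overline{x_j}\,\dd t$. On the orbit, $|f|=\|x_j\|^2$. So on its neighbourhood, $|f|\geq\|x_j\|^2-2\delta\|x_j\|>0$. Since $f(\zeta\cdot u)=\zeta^{w_j}f(u)$, the map $f^{[W/w_j]}$ has weight $W$.
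\end{proof}

Next we show that singular points of $F$ are approximate solutions.

\begin{lemmasec}\label{l:galerkin}
Let $T>0$, $\eta_0\in(0,1]$ and $\kappa=4B/\eta_0^2$. For all sufficiently large $N$ and all $\eta\in[\eta_0,1]$, every $\eta$-singular point $(s,x)\in[0,T]\times S_N$ satisfies $|\hm(x)|\leq\eta$ and $\|D_\theta x\|\leq2\eta$, where $\theta$ is given by \eqref{eq:theta}.
\end{lemmasec}

\begin{proof}
Since $\partial_sF_s(x)\leq0$, inequality \eqref{eq:ds} gives $e^{\kappa s}|\hm(x)|^2\leq\eta_0^2/4$. Hence $|\hm(x)|\leq\eta$, and \eqref{eq:grad} gives
$$
\|\Pi_ND_\theta x\|\leq\eta+\eta_0/2,\qquad\text{where}\qquad\Pi_ND_\theta x=-i\dot x-2\pi\theta x-\Pi_NG_s(x).
$$
By \eqref{eq:theta}, $|\theta|$ is bounded independently of $N$, and therefore so is $\|\dot x\|$. Thus $x$ lies in a compact subset of $\Lp$ which does not depend on $N$. As $G$ is continuous and $s\in[0,T]$, the same is true of $G_s(x)$. The projections $\Pi_N$ converge to the identity uniformly on compact sets. So for large $N$,
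$$
\|D_\theta x-\Pi_ND_\theta x\|=\|G_s(x)-\Pi_NG_s(x)\|\leq\eta_0/2 ,
$$
and hence $\|D_\theta x\|\leq\eta+\eta_0\leq2\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cross}]
Take $\delta$ and $U$ from Lemma \ref{l:nbhd}, and put $\eta_1=\eta(\delta)$. Choose $\epsilon\in(0,1)$ such that $4B\epsilon/\eta_1\leq\delta$ and such that the \emph{windows} $[\sigma-\epsilon,\sigma+\epsilon]$, $\sigma\in\Sigma$, are pairwise disjoint. Put $\eta_2=\eta(\epsilon)$. Take $\kappa$ and $N$ from Lemma \ref{l:galerkin}, applied with $\eta_0=\min(\eta_1,\eta_2)$. By Lemma \ref{l:compact}, on $[0,T]\times S_N$:
\begin{enumerate}
\item[(i)] every $\eta_1$-singular point $(s,x)$ has $\dist(x,Z)<\delta$;
\item[(ii)] every $\eta_2$-singular point $(s,x)$ has $\dist(s,\Sigma)<\epsilon$.
\end{enumerate}

Cut $[0,T]$ at the endpoints of the windows, and let $[s_0,s_1]$ be one of the pieces. If it is not contained in a window, then by (ii) it carries no $\eta_2$-singular point, and Lemma \ref{l:def} gives $\gamma(X_{s_1})\leq\gamma(X_{s_0})$. If it is contained in a window, then $2B(s_1-s_0)/\eta_1\leq\delta$. By (i), Lemma \ref{l:def} then applies with $\eta_1$ and $U$, and gives $\gamma(X_{s_1})\leq\gamma(X_{s_0})+1$.

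A window which meets $[0,T]$ has its centre in $\Sigma\cap(-1,T+1)$. There are at most $(T+2)r$ such windows, and the proposition follows.
\end{proof}

\section{The index of the sublevel sets in the monotone case}\label{sec:mono}

\begin{proof}[Proof of Proposition \ref{p:upper}]
By \eqref{eq:c}, every $x\in X_0$ satisfies $\sum k|x_{j,k}|^2\leq c$. Since $\|x\|=1$, some coefficient $x_{j,k}$ with $k\leq c$ is non-zero. So the map
$$
x\longmapsto\big(x_{j,k}^{[W/w_j]}\big)_{1\leq j\leq n,\ -N\leq k\leq c}\in\C^{n(N+c+1)}
$$
does not vanish on $X_0$, and it has weight $W$.
\end{proof}

For the lower bound we construct a large sphere of loops whose components all have the same norm. By monotonicity, the penalty vanishes on such loops. The construction is an explicit form of cellular approximation for a map $\C P^d\to(\C P^\infty)^n$.

\begin{proof}[Proof of Proposition \ref{p:lower}]
Put $\ell=N_MT-nc$ and $d=nN+\ell$. Consider the invariant set
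$$
X=\Big\{x\in E_N\ :\ \|x_1\|^2=\dots=\|x_n\|^2=\frac1n,\quad\sum_{j,k}k\,|x_{j,k}|^2\leq\frac\ell n\Big\}\subset S_N .
$$
For $x\in X$, the mean of $P$ along $x$ is $\frac\pi n(1,\dots,1)$. By \eqref{eq:mono}, $\hm(x)=0$ and $\int_0^1P_b(x)\,\dd t=\pi N_M/n$. Using \eqref{eq:c}, we get
$$
F_T(x)\leq\frac{\pi\ell}{n}-\frac{\pi N_MT}{n}+\pi c=0 .
$$
So $X\subset X_T$. By Lemma \ref{l:index}(c), it remains to construct a continuous equivariant map $\psi:\C^{d+1}\setminus\{0\}\to X$.

Regard $\C^{d+1}$ as the space of complex polynomials $u$ of degree at most $d$ in one variable. Fix distinct points $a_{j,k}\in\C$, for $1\leq j\leq n$ and $-N\leq k\leq nN$. Let
$$
I=\{\mathbf k=(k_1,\dots,k_n)\in\Z^n\ :\ -N\leq k_j\leq nN\text{ for all }j,\quad k_1+\dots+k_n\leq\ell\}.
$$

We claim that for $u\neq0$, the products $\prod_j|u(a_{j,k_j})|$, $\mathbf k\in I$, are not all zero. For each $j$ there are $(n+1)N+1>d$ points $a_{j,k}$, so there is a least $k_j$ with $u(a_{j,k_j})\neq0$. Then $u$ has at least $\sum_j(k_j+N)$ distinct roots. Hence $\sum_jk_j\leq d-nN=\ell$, and $\mathbf k\in I$. This proves the claim.

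Divide these products by their sum. We obtain continuous functions $\rho_{\mathbf k}(u)\geq0$, invariant under $u\mapsto\zeta u$, with $\sum_{\mathbf k\in I}\rho_{\mathbf k}=1$. Define $x=\psi(u)\in E_N$ by
$$
x_{j,k}=\Big(\frac1n\sum_{\mathbf k\in I,\ k_j=k}\rho_{\mathbf k}(u)\Big)^{1/2}\left(\frac{u(a_{j,k})}{|u(a_{j,k})|}\right)^{w_j},
$$
with $x_{j,k}=0$ if $u(a_{j,k})=0$. The first factor vanishes wherever $u(a_{j,k})=0$, so $\psi$ is continuous. Clearly $\psi(\zeta u)=\zeta\cdot\psi(u)$. Finally,
$$
\|x_j\|^2=\frac1n\sum_{\mathbf k\in I}\rho_{\mathbf k}(u)=\frac1n,\qquad
\sum_{j,k}k\,|x_{j,k}|^2=\frac1n\sum_{\mathbf k\in I}\rho_{\mathbf k}(u)\,(k_1+\dots+k_n)\leq\frac\ell n .
$$
Thus $\psi$ takes values in $X$, and $\gamma(X_T)\geq d+1=n(N-c)+N_MT+1$.
\end{proof}

\end{document}
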